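\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,enumerate,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathbin{\boxplus\boxplus}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\Po}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{superconvergence in bi-free limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak convergence in the bi-free limit theorems is shown to force convergence of densities. For any infinitesimal triangular array with a full limit law, the row sums eventually have uniformly bounded densities away from at most two explicit lines, and these densities converge in $L^r$ for $1\le r<\infty$. In contrast with free probability, the assertion is false for $r=\infty$, and the points where uniform convergence is guaranteed are determined exactly. Convergence in total variation to an absolutely continuous limit is proved without infinitesimality, assuming only that no single summand dominates. The method also decides when the bi-free convolution of two laws, neither a point mass, is absolutely continuous relative to the product of its marginals.
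\end{abstract}

\maketitle

\section{introduction}

The aim of this paper is to find how strong the convergence in the limit theorems of bi-free probability really is.

For a probability law $\mu$ on $\R^2$ with marginals $\mu^{(1)}$ and $\mu^{(2)}$, put
\[
G_\mu(z,w)=\int_{\R^2}\frac{d\mu(s,t)}{(z-s)(w-t)},\qquad z,w\notin\R .
\]
Voiculescu's \emph{bi-free partial $R$-transform} \cite{V14,V16} is the function
\begin{equation}\label{R}
R_\mu(z,w)=1+zR_{\mu^{(1)}}(z)+wR_{\mu^{(2)}}(w)
-\frac{zw}{G_\mu\big(1/z+R_{\mu^{(1)}}(z),\,1/w+R_{\mu^{(2)}}(w)\big)},
\end{equation}
where $z$ and $w$ range over a small Stolz angle at zero and its reflection. The \emph{bi-free convolution} is characterized by $R_{\mu_1\bb\mu_2}=R_{\mu_1}+R_{\mu_2}$. It exists for all planar laws, it is weakly continuous, and its marginals are the free convolutions of the marginals \cite{HHW}.

Huang and Wang \cite{HW} proved that the weak limits of convolution powers $\mu_n^{\bb k_n}$, $k_n\to\infty$, form the class $\mathcal{BID}$ of bi-freely infinitely divisible laws. They also gave convergence criteria and a L\'evy-Khintchine formula (see \cite{GHM} for compact supports). Hasebe, Huang, and Wang \cite{HHW} extended this theory to the laws
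\begin{equation}\label{array}
\nu_n=\delta_{v_n}\bb\mu_{n1}\bb\cdots\bb\mu_{nk_n},\qquad v_n\in\R^2,
\end{equation}
coming from any \emph{infinitesimal} array, that is, one with $\max_k\mu_{nk}(\{|v|>\varepsilon\})\to0$ for each $\varepsilon>0$. These results concern weak convergence. On the line, free limit theorems enjoy the much stronger \emph{superconvergence} discovered by Bercovici and Voiculescu \cite{BV95}. For identically distributed summands the densities converge uniformly away from at most one point \cite{Wang,BWZ}, and for infinitesimal arrays they converge locally uniformly where the limit density is positive \cite{BHWZ}. In the plane, Belinschi, Bercovici, Gu, and Skoufranis \cite{BBGS} used subordination to study atoms and to obtain first regularity results. We know of no earlier theorem on the convergence of bi-free densities.

Our main result, Theorem \ref{main}, supplies one under the hypotheses of \cite{HW,HHW}. The only further assumption is the unavoidable one that the limit be \emph{full}, i.e., not carried by a line. Away from at most one vertical and one horizontal line, read off from the L\'evy-Khintchine formula, the densities are eventually uniformly bounded and converge in $L^r$ for all $1\le r<\infty$. They converge locally with all derivatives where both marginal densities are positive. The range of $r$ is optimal, even for a Gaussian limit.

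The paper proceeds as follows. Section 2 contains the basic estimate: the denominator in the subordination formula for $G_{\mu_1\bb\mu_2}$ is bounded below by the failure of an identity between two cross-ratios. In Section 3 we deduce a continuity theorem for the density of $\mu_1\bb\mu_2$. We also prove a planar counterpart of Belinschi's theorem \cite{Bel08} on the Lebesgue decomposition, in which exactly two families of exceptions appear. Section 4 treats triangular arrays, first without infinitesimality and then with it. Each row is cut into two parts, a reduction used on the line by Kargin \cite{Kargin}. Finally, Section 5 identifies the points at which uniform convergence holds for every array, and gives the bi-free local central limit theorem.

\section{continuity theorems}

We write $\la z\ra=1+|z|$, and $\Rightarrow$ for weak convergence. A law on $\R$ is \emph{nondegenerate} if it is not a point mass.

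\subsection{Subordination on the line}

Let $\lambda=\lambda_1\boxplus\lambda_2$ and $F=F_\lambda=1/G_\lambda$. By \cite{Biane,BB07}, there are holomorphic self-maps $\omega_1,\omega_2$ of $\C^+$, asymptotic to the identity non-tangentially at infinity, such that
\begin{equation}\label{sub}
F(z)=F_{\lambda_1}(\omega_1(z))=F_{\lambda_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.
\end{equation}
We extend them to $\C^-$ by reflection. Suppressing the variable $z$, define
\[
u_k(s)=\frac{F}{\omega_k-s}-1,\qquad A_k=\int|u_k|^2\,d\lambda_k,\qquad k=1,2.
\]
Then $\int u_k\,d\lambda_k=0$, and the imaginary parts in \eqref{sub} give
\begin{equation}\label{A}
1+A_k=\frac{\Im F}{\Im\omega_k},\qquad 1-A_1A_2=(1+A_1)(1+A_2)\frac{\Im z}{\Im F}>0 .
\end{equation}
In particular, at least one $A_k$ is at most $1$. Another consequence of \eqref{sub} is the factorization
\begin{equation}\label{Phi}
\Phi(s_1,s_2):=1-u_1(s_1)u_2(s_2)=\frac{F\cdot(z-s_1-s_2)}{(\omega_1-s_1)(\omega_2-s_2)}.
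\end{equation}
This function integrates to $1$ in each variable separately, and $\|\Phi\|_2^2=1+A_1A_2\le2$ in $L^2(\lambda_1\otimes\lambda_2)$.

For the rest of this subsection, $\lambda_1$ and $\lambda_2$ are nondegenerate and $\lambda_{nk}\Rightarrow\lambda_k$. Constant sequences are allowed. The set
\[
E=\{\alpha_1+\alpha_2:\lambda_1(\{\alpha_1\})+\lambda_2(\{\alpha_2\})\ge1\}
\]
is then finite. The next two lemmas are close to results in \cite{Bel08,Bel14,Kargin}. We prove them because their uniformity in $n$ is essential here.

\begin{lem}\label{size}
Let $z_n\notin\R$, and let $F,\omega_k,A_k$ stand for the values at $z_n$ of the functions attached to $(\lambda_{n1},\lambda_{n2})$. Choose $j=j(n)$ with $A_j\le1$.
\begin{enumerate}[$\quad(1)$]
\item We have $\la\omega_j\ra\asymp\la F\ra$ and $\la\omega_1\ra\la\omega_2\ra=O(\la F\ra\la z_n\ra)$.
\item If $z_n$ stays at a positive distance from $E$, then $\inf_n|F|>0$ and $A_k=O(|F|^2)$ for $k=1,2$.
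\item If $z_n\to\infty$, then $F$, $\omega_1$, and $\omega_2$ all tend to $\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $M\ge1$ with $\lambda_{nk}([-M,M])\ge15/16$ for all $n,k$. Suppose that $f$ has mean $1$ and $\|f\|_2^2\le2$. On any set of probability at least $7/8$, we have $|f|\le2$ somewhere and, by the Cauchy-Schwarz inequality, $|f|\ge1/2$ somewhere. The choice $f=1+u_j$ gives $|F|\le2(|\omega_j|+M)$ and $|\omega_j|\le2|F|+M$. The choice $f=\Phi$ gives
\begin{equation}\label{low}
|F|(|z_n|-2M)\le2(|\omega_1|+M)(|\omega_2|+M),
\end{equation}
and also $|\omega_1\omega_2|\le8|F|(|z_n|+2M)$ when $|\omega_1|,|\omega_2|\ge2M$. If one of $|\omega_1|,|\omega_2|$ is less than $2M$, the other is at most $|F|+|z_n|+2M$ by \eqref{sub}. This proves (1).

(2) Suppose that $F\to0$ along a subsequence. We may assume that $\omega_k\to\alpha_k$ in the Riemann sphere. Outside any closed neighborhood $N$ of $\alpha_k$, the function $1+u_k$ tends to $0$ uniformly. Its mean is $1$, so $1-o(1)\le(1+A_k)\lambda_{nk}(N\cap\R)$. Shrinking $N$, we get $\limsup(1+A_k)^{-1}\le\lambda_k(\{\alpha_k\})$. Now $A_1A_2\le1$ means that $(1+A_1)^{-1}+(1+A_2)^{-1}\ge1$. Hence $\lambda_1(\{\alpha_1\})+\lambda_2(\{\alpha_2\})\ge1$. Both masses are positive by nondegeneracy, so the $\alpha_k$ are real and $z_n\to\alpha_1+\alpha_2\in E$, a contradiction.

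Since $|\omega-s|\le\la\omega\ra\la s\ra$, we have
\[
A_j=\frac12\iint|u_j(s)-u_j(s')|^2\,d\lambda_{nj}\,d\lambda_{nj}
\ge\frac{|F|^2}{2\la\omega_j\ra^4}\iint\frac{(s-s')^2}{\la s\ra^2\la s'\ra^2}\,d\lambda_{nj}\,d\lambda_{nj}.
\]
The last integral has a positive limit. Thus $A_{3-j}\le1/A_j=O(|F|^2)$ by (1), and (2) follows.

(3) If $F$ were bounded along a subsequence, so would be $A_1$ and $A_2$, by (2). Along a further subsequence some $\omega_k$ would tend to $\infty$, by \eqref{sub}. Then $1+u_k$ would tend to $0$ in probability while remaining bounded in $L^2$, which is impossible for functions of mean $1$. Hence $F\to\infty$. Now (1) gives $\omega_j\to\infty$, and (1) together with \eqref{low} gives $\omega_{3-j}\to\infty$.
\end{proof}

The functions $h_k(\xi)=F_{\lambda_k}(\xi)-\xi$ map $\C^+$ into itself. For $z\in\C^+$, the number $\omega_1(z)$ is a fixed point of
\begin{equation}\label{g}
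g_z(\xi)=z+h_2(z+h_1(\xi)).
\end{equation}
It is the only one, because $g_z$ is a self-map of $\C^+$ other than the identity. Let $U$ be the set of $x\in\R\setminus E$ for which $F_\lambda(x+i0)$ exists and lies in $\C^+$.

\begin{lem}\label{cont}
We have $\lambda(U\cup E)=1$. Every $x\in U$ is the center of a disk to which $\omega_k$, and the subordination functions $\omega_{nk}$ of $(\lambda_{n1},\lambda_{n2})$ for large $n$, continue holomorphically from $\C^+$. On this disk they take values in a fixed compact subset of $\C^+$, and $\omega_{nk}\to\omega_k$ uniformly. In particular, $U$ is open and $\lambda$ has a positive density on $U$.
\end{lem}

\begin{proof}
By Lemma \ref{size}(2), $G_\lambda$ is bounded outside each neighborhood of $E$. Thus $\lambda$ has the density $-\Im G_\lambda(x+i0)/\pi$ on $\R\setminus E$, which proves the first claim.

Let $x\in U$ and $z=x+i\delta$, $\delta\to0^+$. By Lemma \ref{size}, $\omega_k$ and $A_k$ stay bounded, so $\Im\omega_k$ is bounded below by \eqref{A}. Choose a limit point $(\xi_1,\xi_2)\in(\C^+)^2$ of $(\omega_1,\omega_2)$, and let $u_k$ and $\Phi$ denote the corresponding limit functions. Then $g_x(\xi_1)=\xi_1$ and $h_k'(\xi_k)=\int u_k^2\,d\lambda_k$, so
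\[
g_x'(\xi_1)=\iint(1-\Phi)^2\,d\lambda_1\,d\lambda_2 .
\]

Suppose this number equals $1$. Since $\|1-\Phi\|_2\le1$, the function $\Phi$ is then real on $\supp\lambda_1\times\supp\lambda_2$. The quotient $(\xi_k-s)/(\xi_k-s')$ is not real when $s\ne s'$. So by \eqref{Phi}, once either variable is fixed, $\Phi$ is nonzero for at most one value of the other, and it is zero for at most one value. Therefore $\supp\lambda_k=\{\alpha_k,\beta_k\}$ with $x=\alpha_1+\alpha_2=\beta_1+\beta_2$. Integrating $\Phi$ in each variable gives
\[
\Phi(\alpha_1,\beta_2)\lambda_1(\{\alpha_1\})=1=\Phi(\alpha_1,\beta_2)\lambda_2(\{\beta_2\}).
\]
Hence $\lambda_1(\{\alpha_1\})+\lambda_2(\{\alpha_2\})=1$, contrary to $x\notin E$.

Thus $\xi_1$ is a simple zero of $\xi-g_x(\xi)$. The maps \eqref{g} built from $\lambda_{nk}$ converge uniformly for $(z,\xi)$ near $(x,\xi_1)$. By Rouch\'e's theorem, for large $n$ and for $z$ in a fixed disk about $x$, each has exactly one fixed point near $\xi_1$. This fixed point is holomorphic in $z$ and converges uniformly to that of $g_z$. It equals $\omega_{n1}(z)$ when $\Im z>0$, by uniqueness. The relation $\omega_2=z+h_1(\omega_1)$ and its analogue for each $n$ complete the proof.
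\end{proof}

\subsection{The Cauchy transform of a bi-free convolution}

Let $\nu=\mu_1\bb\mu_2$. We apply the preceding notation to the first marginals at the point $z$. A tilde marks the same objects for the second marginals at the point $w$. Put
\[
c_k=\int u_k(s)\wt u_k(t)\,d\mu_k(s,t)=F\wt F\,G_{\mu_k}(\omega_k,\wt\omega_k)-1,
\qquad r_k=(A_k\wt A_k)^{1/2}.
\]
Then $|c_k|\le r_k$ and $r_1r_2<1$. For $z$ and $w$ in a truncated cone at infinity or its reflection, evaluate $R_\nu=R_{\mu_1}+R_{\mu_2}$ at $(1/F,1/\wt F)$. By \eqref{R}, the outcome is $(F\wt FG_\nu)^{-1}=(1+c_1)^{-1}+(1+c_2)^{-1}-1$. Analytic continuation yields
\begin{equation}\label{G}
G_\nu(z,w)=\frac{(1+c_1)(1+c_2)}{F\wt F\,(1-c_1c_2)},\qquad z,w\notin\R .
\end{equation}
This is a rearrangement of the subordination formula in \cite{V16,BBGS}.

Given four points $P_q=(s_q,t_q)$, write $x_{jk}=x-s_j-s_k$ and $y_{jk}=y-t_j-t_k$. Define the polynomial
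\begin{equation}\label{Delta}
\begin{split}
\Delta(x,y)&=x_{12}x_{34}y_{14}y_{32}-x_{14}x_{32}y_{12}y_{34}\\
&=(t_1-t_3)(t_2-t_4)\,x_{12}x_{34}-(s_1-s_3)(s_2-s_4)\,y_{12}y_{34}.
\end{split}
\end{equation}

\begin{defn}
The pair $(\mu_1,\mu_2)$ is \emph{nondegenerate} if its four marginals are. For such a pair, let
\[
X=(E\times\R)\cup(\R\times\wt E),
\]
and let $Z$ be the set of $(x,y)\in\R^2$ such that $\Delta(x,y)=0$ for all $P_1,P_3\in\supp\mu_1$ and $P_2,P_4\in\supp\mu_2$. A pair is \emph{exceptional} if it is nondegenerate and either $\mu_1$ and $\mu_2$ are carried by parallel (possibly equal) lines, or each support consists of two points.
\end{defn}

\begin{prop}\label{key}
Let $\mu_{nk}\Rightarrow\mu_k$, where $(\mu_1,\mu_2)$ is nondegenerate, and put $\nu_n=\mu_{n1}\bb\mu_{n2}$. Let $z_n,w_n\notin\R$ converge in the Riemann sphere to $x,y\in\R\cup\{\infty\}$, with $x\notin E$ and $y\notin\wt E$. Compute $c_1,c_2$ for the $n$-th pair at $(z_n,w_n)$.
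\begin{enumerate}[$\quad(1)$]
\item If $(x,y)\in\R^2\setminus Z$, or if exactly one of $x,y$ is infinite, then $\liminf|1-c_1c_2|>0$ and the sequence $G_{\nu_n}(z_n,w_n)$ is bounded.
\item If $x=y=\infty$ and both $\mu_1$ and $\mu_2$ are full, then $G_{\nu_n}(z_n,w_n)$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P_1,\dots,P_4$ be independent random points, where $P_1,P_3$ have the law $\mu_{n1}$ and $P_2,P_4$ have the law $\mu_{n2}$. By Skorokhod's theorem, we may assume that they converge almost surely as $n\to\infty$.

(1) Let $\Psi$ be the complex conjugate of $\wt\Phi$. The functions $1-\Phi$ and $1-\Psi$ lie in the unit ball of $L^2(\mu_{n1}\otimes\mu_{n2})$, and their inner product is $c_1c_2$. Therefore
\[
\|\Phi-\Psi\|_2^2\le2|1-c_1c_2|.
\]
With $\Phi_{jk}=\Phi(s_j,s_k)$ and $\Psi_{jk}=\Psi(t_j,t_k)$, consider
\[
T=\Phi_{12}\Phi_{34}\Psi_{14}\Psi_{32}-\Psi_{12}\Psi_{34}\Phi_{14}\Phi_{32}.
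\]
For any four functions $f,f',g,g'$, independence and the Cauchy-Schwarz inequality give
\[
\mathbb E|f_{12}f'_{34}g_{14}g'_{32}|\le\|f\|_2\|f'\|_2\|g\|_2\|g'\|_2 .
\]
Changing one factor at a time in $T$, we obtain
\[
\mathbb E|T|\le8\sqrt2\,\|\Phi-\Psi\|_2\le16|1-c_1c_2|^{1/2}.
\]
On the other hand, \eqref{Phi} shows that the two terms of $T$ have the same denominator. With $\omega_3=\omega_1$, $\omega_4=\omega_2$, and likewise for $\wt\omega$, we have
\[
|T|=\frac{|F\wt F|^2\,|\Delta(z_n,\overline{w_n})|}{\prod_{q=1}^4|\omega_q-s_q||\wt\omega_q-t_q|}.
\]
Parts (1) and (2) of Lemma \ref{size} now provide a constant $C$ such that
\[
\mathbb E\left[\frac{|\Delta(z_n,\overline{w_n})|}{\la z_n\ra^2\la w_n\ra^2\prod_q\la s_q\ra\la t_q\ra}\right]\le C|1-c_1c_2|^{1/2}.
\]

The left side has a positive lower limit by Fatou's lemma. Indeed, if $(x,y)\in\R^2\setminus Z$, then $\Delta(x,y)\ne0$ with positive probability for the limit points. If $x=\infty$ and $y$ is finite, then $\Delta/z_n^2$ tends to $(t_1-t_3)(t_2-t_4)$, which is nonzero with positive probability. The remaining case is symmetric. Finally,
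\[
|1+c_1||1+c_2|\le2+r_1+r_2=O(|F\wt F|)
\]
by Lemma \ref{size}(2), so \eqref{G} is bounded.

(2) Passing to subsequences, fix $j$ and $l$ with $A_j\le1$ and $\wt A_l\le1$. For large $n$, define $\theta_k\in[0,\pi/2]$ by $\cos\theta_k=|c_k|/r_k$. For both values of $k$ we have $|1-c_1c_2|\ge1-\cos\theta_k\ge\frac12\sin^2\theta_k$, and hence $|1-c_1c_2|\ge\frac12\sin\theta_j\sin\theta_l$. Put
\[
d=A_j^{1/2}\sin\theta_j,\qquad\wt d=\wt A_l^{1/2}\sin\theta_l .
\]
Since $A_jA_k\le1$ and $\wt A_l\wt A_k\le1$ for both $k$, we have $(2+r_1+r_2)(A_j\wt A_l)^{1/2}\le4$. Thus \eqref{G} gives
\[
|G_{\nu_n}(z_n,w_n)|\cdot|F|d\cdot|\wt F|\wt d\le8 .
\]
By symmetry, it is enough to prove that $\liminf|F|d>0$ when $j=1$.

The number $d$ is the distance in $L^2(\mu_{n1})$ from $u_1$ to the multiples of $\overline{\wt u_1}$. If $|F|d\to0$ along a subsequence, there are scalars $\kappa_n$ with $\|Fu_1-\kappa_n\overline{\wt u_1}\|_2\to0$. Evaluate this function at $P_1$ and at $P_3$, and subtract. Both $\omega_1$ and $\wt\omega_1$ tend to $\infty$ by Lemma \ref{size}(3), so
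\[
\alpha_n(s_1-s_3+o(1))-\beta_n(t_1-t_3+o(1))\to0
\]
in probability. Here the $\beta_n$ are scalars, and $\alpha_n=F^2/\omega_1^2$ is bounded away from zero by Lemma \ref{size}(1). Divide by $|\alpha_n|+|\beta_n|$ and pass to a further subsequence. The limit points then satisfy $\alpha(s_1-s_3)=\beta(t_1-t_3)$ almost surely, for some $(\alpha,\beta)\ne(0,0)$. The real or the imaginary part of this relation puts $\mu_1$ on a line, a contradiction.
\end{proof}

\begin{lem}\label{finite}
If $(\mu_1,\mu_2)$ is nondegenerate and not exceptional, then $Z$ is finite.
\end{lem}

\begin{proof}
A planar set in which any two points share a coordinate lies on a horizontal or a vertical line. We can therefore choose $P_1,P_3\in\supp\mu_1$ differing in both coordinates, and likewise $P_2,P_4\in\supp\mu_2$. Both $x^2$ and $y^2$ then occur in \eqref{Delta}. Hence $Z$ meets each horizontal or vertical line at most twice.

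Suppose that $Z$ is infinite. By symmetry, we may assume that $\supp\mu_1$ has at least three points. For all but finitely many $V=(x,y)\in Z$, the points $P_1,P_3,V-P_2,V-P_4$ have distinct abscissas and distinct ordinates. By the first line of \eqref{Delta}, the equation $\Delta(V)=0$ says that these abscissas and ordinates have the same cross-ratio. In other words, when three of the points are kept fixed, it says that the fourth lies on the graph of the M\"obius map through those three.

So the four points lie on the graph of one real M\"obius map $\psi$. Letting $P_3$ vary, and then $P_4$ instead, we see that this graph contains $\supp\mu_1$ and $V-\supp\mu_2$. Since $\supp\mu_1$ has at least three points, $\psi$ does not depend on $V$. It is not affine, because the pair is not exceptional. Thus $\psi(s)=\beta+\gamma/(s-\alpha)$. The relation $\psi(x-s_2)-\psi(x-s_4)=t_4-t_2$ now reads
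\[
\gamma(s_2-s_4)=(t_4-t_2)(x-s_2-\alpha)(x-s_4-\alpha).
\]
This leaves at most two values of $x$, a contradiction.
\end{proof}

\section{densities of bi-free convolutions}

From now on, $p_n$ and $p$ are the densities of the absolutely continuous parts of $\nu_n$ and $\nu$, and $\nu_{\rm s}$ is the singular part of $\nu$. The norm of a measure is its total variation. The convolution of $\nu$ with the product of two Poisson kernels of width $\delta$ is the function
\begin{equation}\label{inv}
\Po_\delta\nu(x,y)=\frac1{2\pi^2}\Re\big[G_\nu(x+i\delta,y-i\delta)-G_\nu(x+i\delta,y+i\delta)\big],
\end{equation}
and $\Po_\delta\nu\,dx\,dy\Rightarrow\nu$ as $\delta\to0^+$.

\begin{thm}\label{two}
\emph{(Continuity of densities)} Let $(\mu_1,\mu_2)$ be nondegenerate and not exceptional, and let $\mu_{nk}\Rightarrow\mu_k$. Put $\nu_n=\mu_{n1}\bb\mu_{n2}$ and $\nu=\mu_1\bb\mu_2$.
\begin{enumerate}[$\quad(1)$]
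\item We have $\nu_{\rm s}=\nu|_X$, and $\nu-\nu_{\rm s}$ is carried by the open set $W=(U\times\wt U)\setminus Z$. Near each compact subset of $W$, the law $\nu_n$ is eventually absolutely continuous with a real-analytic density, and $p_n\to p$ uniformly with all derivatives.
\item For every closed set $K$, we have $\limsup|\nu_n-\nu|(K)\le2\nu_{\rm s}(K)$.
\item Let $K$ be a closed set at a positive distance from $X\cup Z$. Assume that $K$ is bounded, or that $\mu_1$ and $\mu_2$ are both full. Then for large $n$ the laws $\nu_n$ are absolutely continuous on $K$ with uniformly bounded densities, and $p_n\to p$ in $L^r(K)$ for $1\le r<\infty$.
\item We have $\|\nu_n-\nu\|\to0$ if and only if $\|\nu_n^{(j)}-\nu^{(j)}\|\to0$ for $j=1,2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Lemmas \ref{cont} and \ref{finite} give $\nu(X\cup W)=1$, since $\nu^{(1)}$ has no atom in $U$. Fix $(x,y)\in W$ and one of the two domains $\C^+\times\C^\pm$. By Lemma \ref{cont}, the functions $1/F,1/\wt F,c_1,c_2$ of the $n$-th pair continue from this domain to a fixed bidisk about $(x,y)$. There they converge uniformly to the functions of the limit pair. Proposition \ref{key}(1), applied to constant sequences, shows that $1-c_1c_2\ne0$ at $(x,y)$ for the limit pair. By \eqref{G}, the functions $G_{\nu_n}$ continue to a smaller bidisk and converge uniformly on it. Now (1) follows from \eqref{inv}.

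(2) By (1) and dominated convergence, $(p-p_n)^+\to0$ in $L^1(\R^2)$. Hence the positive measures $\sigma_n=\nu_n-\min(p_n,p)\,dx\,dy$ converge weakly to $\nu_{\rm s}$. Since $|\nu_n-\nu|\le\sigma_n+\nu_{\rm s}+(p-p_n)^+dx\,dy$, the portmanteau theorem gives (2).

(3) Let $K'$ be an $\varepsilon$-neighborhood of $K$ that is still at a positive distance from $X\cup Z$. There is a $C$ such that
\[
|G_{\nu_n}(x+i\delta,y\pm i\delta)|\le C,\qquad(x,y)\in K',\quad n\ge C,\quad0<\delta\le1/C .
\]
Otherwise we could extract a sequence contradicting Proposition \ref{key}. By \eqref{inv}, $\nu_n\le C\,dx\,dy$ on $K'$ for $n\ge C$, and the same bound passes to $\nu$. Convergence in $L^1(K)$ is given by (2), and interpolation covers the other exponents.

(4) Assume that the marginals converge in norm; the other implication is trivial. It suffices to show that the mass of $(\nu-\nu_n)^+$ tends to zero. This is known off $X$. Apart from a $\nu$-null set, $X$ is the finite union of the sets $\{x\}\times\wt U$, $U\times\{y\}$, and $\{(x,y)\}$, with $x\in E$ and $y\in\wt E$.

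Let $\Lambda=\{x\}\times\R$ have mass $m=\nu(\Lambda)>0$. Then $\nu_n(\Lambda)\to m$. Any weak limit point of $\nu_n|_\Lambda$ has mass $m$ and is dominated by $\nu|_\Lambda$, so $\nu_n|_\Lambda\Rightarrow\nu|_\Lambda$. For the $n$-th pair, with $n$ large and $z=x+i\delta$, we have
\[
\delta/\Im F\ge\delta/|F|\ge\nu_n(\Lambda)\ge m/2 .
\]
Thus $A_1A_2\le1-m/2$ and $A_k\le2/m$ by \eqref{A}. Let $y\in\wt U$. By Lemma \ref{cont}, on a small disk about $y$ and for large $n$, the continued functions $\wt u_k$ are bounded in $L^2$ and satisfy $\|\wt u_1\|_2^2\|\wt u_2\|_2^2\le1+m/4$. Hence $|c_1c_2|^2\le1-m/4$ there. As $\delta/|F|\le1$, formula \eqref{G} continues $w\mapsto i\delta G_{\nu_n}(x+i\delta,w)$ to this disk, with a bound independent of $n$ and $\delta$.

When $\delta\to0^+$, this function tends on $\C^+$ to the Cauchy transform of $\nu_n|_\Lambda$, viewed as a measure on $\R$. Apply Vitali's theorem, first in $\delta$ and then in $n$. It shows that these Cauchy transforms continue to the disk and converge locally uniformly on it. The linear densities of $\nu_n|_\Lambda$ therefore converge at every point of $\wt U$, and $(\nu-\nu_n)^+(\{x\}\times\wt U)\to0$. Horizontal lines are handled in the same way.

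Finally, let $V$ be an atom of $\nu$, and let $\Lambda,\Lambda'$ be the vertical and horizontal lines through $V$. Then $\nu_n|_\Lambda+\nu_n|_{\Lambda'}\le\nu_n+\nu_n(\{V\})\delta_V$. Taking weak limits along subsequences and evaluating at $V$, we get $\liminf\nu_n(\{V\})\ge\nu(\{V\})$.
\end{proof}

The exceptional pairs are true exceptions, as the next result shows.

\begin{thm}\label{leb}
\emph{(Lebesgue decomposition)} Let $\nu=\mu_1\bb\mu_2$, where neither factor is a point mass. Then $\nu\ll\nu^{(1)}\otimes\nu^{(2)}$ if and only if $(\mu_1,\mu_2)$ is not exceptional. If the pair is exceptional, then $\nu$ is carried by a line or a conic.
\end{thm}

\begin{proof}
On a single horizontal or vertical line, every planar law is absolutely continuous relative to the product of its marginals. So for a nondegenerate, non-exceptional pair the assertion follows from Theorem \ref{two}(1), because that product has a positive density on $U\times\wt U$.

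If the pair is degenerate, we may assume that $\mu_2^{(1)}=\delta_0$. Then $\omega_1(z)=z$ and $c_2=0$. If $\mu_1^{(2)}$ is also a point mass, then $c_1=0$, and $\nu$ is a product measure by \eqref{G}. Otherwise Lemma \ref{cont} applies to the second marginals, and \eqref{G} reads $G_\nu(z,w)=G_{\mu_1}(z,\wt\omega_1(w))$. Inversion in $z$ gives, for every Borel set $B$ and $w\in\C^+$,
\[
\left|\int_{B\times\R}\frac{d\nu(s,t)}{w-t}\right|
=\left|\int_{B\times\R}\frac{d\mu_1(s,t)}{\wt\omega_1(w)-t}\right|
\le\frac{\nu^{(1)}(B)}{\Im\wt\omega_1(w)}.
\]
Thus $\nu\ll\nu^{(1)}\otimes dy$ on $\R\times\wt U$, and the assertion follows again.

If $\mu$ is carried by the line $t=\beta s$, then \eqref{R} reduces to
\[
R_\mu(z,w)=\frac{z^2R_{\mu^{(1)}}(z)-\beta^2w^2R_{\mu^{(1)}}(\beta w)}{z-\beta w},
\]
which is linear in $R_{\mu^{(1)}}$. After translations, this shows that the convolution of two laws on parallel lines is carried by a line of the same direction.

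For two-point laws, we may assume that $\supp\mu_k=\{\pm(\alpha_k,\beta_k)\}$ with $\alpha_k\beta_k\ne0$. In the free product model of \cite{V14}, $\nu$ is the joint law of left multiplication by $a=\alpha_1e_1+\alpha_2e_2$ and right multiplication by $b=\beta_1e_1+\beta_2e_2$. Here $e_1,e_2$ are free selfadjoint unitaries, and the operators act on the $L^2$-space of the tracial algebra they generate. The element
\[
\frac{a^2-\alpha_1^2-\alpha_2^2}{\alpha_1\alpha_2}=e_1e_2+e_2e_1=\frac{b^2-\beta_1^2-\beta_2^2}{\beta_1\beta_2}
\]
is central, so $\nu$ is carried by the conic
\[
\beta_1\beta_2(x^2-\alpha_1^2-\alpha_2^2)=\alpha_1\alpha_2(y^2-\beta_1^2-\beta_2^2).
\]

In both exceptional cases the curve meets each horizontal or vertical line at most twice. The restriction of $\nu^{(1)}\otimes\nu^{(2)}$ to it is therefore purely atomic. But $\nu$ is not purely atomic, since a free convolution of nondegenerate laws has a nonzero absolutely continuous part \cite[Theorem 4.1]{Bel08}.
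\end{proof}

\begin{example}\label{circle}
Let $\mu_1$ and $\mu_2$ be uniform on $\{\pm(1,1)\}$ and $\{\pm(1,-1)\}$. Then $\mu_1\bb\mu_2$ has arcsine marginals and is carried by the circle $x^2+y^2=4$. It is thus full and singular continuous. On the line, a free convolution of nondegenerate laws never has a singular continuous part \cite{Bel08}.
\end{example}

\section{limit theorems and superconvergence}

We turn to the laws \eqref{array}, at first with no smallness condition on the entries.

\begin{problem}
If $\nu_n\Rightarrow\nu$, in which stronger senses must $\nu_n$ converge to $\nu$?
\end{problem}

Nothing can be said when $k_n=1$, so one entry must not account for the whole row. For a law $\lambda$ on $\R$, let $\varrho(\lambda)$ be its L\'evy distance from the set of point masses. This quantity is translation invariant and weakly continuous. The inequality for the L\'evy metric in \cite[Proposition 4.13]{BV93} gives $\varrho(\lambda_1\boxplus\lambda_2)\le\varrho(\lambda_1)+\varrho(\lambda_2)$. For $J\subset\{1,\dots,k_n\}$, let $\varrho_n^{(j)}(J)$ be the value of $\varrho$ at the free convolution of the laws $\mu_{nk}^{(j)}$, $k\in J$.

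\begin{defn}
The array has \emph{no dominant summand} if
\[
\liminf_{n\to\infty}\ \min_k\ \varrho_n^{(j)}\big(\{1,\dots,k_n\}\setminus\{k\}\big)>0,\qquad j=1,2.
\]
\end{defn}

By subadditivity, this holds for every infinitesimal array whose limit has nondegenerate marginals. It also allows rows of bounded length and limits outside $\mathcal{BID}$.

\begin{lem}\label{tight}
If $\lambda_1\boxplus\lambda_2$ is a point mass, so is $\lambda_1$. If $\{\lambda_{n1}\boxplus\lambda_{n2}\}$ is tight, so is the sequence $\{\lambda_{n1}\}$ after centering at medians.
\end{lem}

\begin{proof}
By \eqref{A}, $1+A_1\le\Im F/\Im z$. For a point mass this forces $A_1=0$, which proves the first claim. For the second, let $0<\varepsilon<1/8$. By tightness there is a $y>0$ such that $|F(iy)|\le(1+\varepsilon)y$ for all $n$. Then $A_1\le\varepsilon$ at $z=iy$, so $|u_1|\le1/2$ with probability at least $1-4\varepsilon$. On this event $|\omega_1-s|\le2|F|\le4y$. Thus $\lambda_{n1}$ gives mass at least $1-4\varepsilon$ to an interval of length $8y$, and this interval contains every median.
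\end{proof}

\begin{thm}\label{general}
\emph{(Convergence in total variation)} Suppose that the array has no dominant summand, that $\nu_n\Rightarrow\nu$, and that $\nu$ is not carried by a line or a conic. Then $\nu_{\rm s}$ is carried by finitely many horizontal and vertical lines, and
\[
\limsup_{n\to\infty}|\nu_n-\nu|(K)\le2\nu_{\rm s}(K)
\]
for every closed set $K$. Moreover, $\|\nu_n-\nu\|\to0$ if and only if both marginals converge in total variation. In particular, $\|\nu_n-\nu\|\to0$ whenever $\nu$ is absolutely continuous.
\end{thm}

\begin{proof}
We show that every subsequence has a further subsequence along which $\nu_n$ is the convolution of two laws converging to a nondegenerate pair. This pair is not exceptional by Theorem \ref{leb}, so Theorem \ref{two} gives all the conclusions.

Choose $\varepsilon>0$ so that the minima in the definition exceed $4\varepsilon$ for large $n$. There are disjoint index sets $J,J'$ on each of which $\varrho_n^{(1)}\ge\varepsilon$. Indeed, if a singleton has this property, take it and its complement. Otherwise take a minimal $J$ with $\varrho_n^{(1)}(J)\ge\varepsilon$ inside $\{2,\dots,k_n\}$. Then $\varrho_n^{(1)}(J)<2\varepsilon$, and the rest of $\{2,\dots,k_n\}$ serves as $J'$. Choose $\wt J,\wt J'$ in the same way for the second marginals.

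These four sets divide the row into nine cells, some of which may be empty. By Lemma \ref{tight}, along a subsequence the convolutions over the nine cells converge after translation. The translation left over is bounded, since $\{\nu_n\}$ is tight, and we may assume that it converges too. By subadditivity, the limits of some cell in $J$ and of some cell in $J'$ have nondegenerate first marginals. Similarly, two distinct cells have limits with nondegenerate second marginals. A graph with at most two edges is bipartite, so the cells can be put in two groups that separate both of these pairs. By Lemma \ref{tight}, the limits of the two groups form a nondegenerate pair.
\end{proof}

More is true for infinitesimal arrays. We recall what is needed from \cite{HW}, in the form given in \cite{HHW}. The laws $\nu\in\mathcal{BID}$ correspond to the classical L\'evy triplets $((\gamma_1,\gamma_2),(a_{jk}),\tau)$ through
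\begin{align*}
R_\nu(z,w)={}&\gamma_1z+\gamma_2w+a_{11}z^2+a_{12}zw+a_{22}w^2\\
&+\int_{\R^2}\left[\frac1{(1-zs)(1-wt)}-1-\frac{zs+wt}{1+s^2+t^2}\right]d\tau(s,t).
\end{align*}
We write $\nu^\theta$ for the law whose triplet is $\theta$ times that of $\nu$. The \emph{transfer principle} of \cite{HHW} states that, for an infinitesimal array, the laws \eqref{array} converge weakly if and only if the corresponding classical convolutions do. The two limits are then infinitely divisible, in their respective senses, with the same triplet.

With $F=F_{\nu^{(1)}}(z)$ and $\wt F=F_{\nu^{(2)}}(w)$, the above formula gives
\begin{equation}\label{ID}
G_\nu(z,w)=\frac1{F\wt F\,(1-D(F,\wt F))},\qquad
D(\zeta,\wt\zeta)=\frac{a_{12}}{\zeta\wt\zeta}+\int\frac{st\,d\tau(s,t)}{(\zeta-s)(\wt\zeta-t)}.
\end{equation}
Assume that $\nu$ is full, and put
\[
\ell=\begin{cases}\tau(\{s\ne0\}),&a_{11}=0,\\ \infty,&a_{11}>0,\end{cases}
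\qquad
\wt\ell=\begin{cases}\tau(\{t\ne0\}),&a_{22}=0,\\ \infty,&a_{22}>0.\end{cases}
\]
By \cite[Section 2 and Proposition 5.1]{BWZ}, $F$ extends continuously to $\C^+\cup\R$, and it has a zero $x_0$ exactly when $\ell\le1$. This zero is unique and depends linearly on the triplet. It is the only possible atom of $\nu^{(1)}$, and its mass is $m=(1-\ell)^+$. Define $y_0$ and $\wt m$ in the same way. Let $X_\nu$ be the union of the line $x=x_0$, present only if $\ell\le1$, and the line $y=y_0$, present only if $\wt\ell\le1$.

\begin{lem}\label{half}
Let $\nu\in\mathcal{BID}$ be full, and let $\mu=\nu^{1/2}$. Then $\mu$ is full, the pair $(\mu,\mu)$ is not exceptional, and for this pair $X=X_\nu$ and $Z=\varnothing$. The singular part of $\nu$ is its restriction to $X_\nu$, and
\begin{equation}\label{mass}
\nu(X_\nu)=m+\wt m-\frac{m\wt m}{1-\tau(\{st\ne0\})}<1,
\end{equation}
where the fraction is omitted if $m\wt m=0$.
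\end{lem}

\begin{proof}
If $\mu$ were carried by a line, so would be $\nu$, as seen in the proof of Theorem \ref{leb}. The marginal $\mu^{(1)}$ has at most one atom, of mass $(1-\ell/2)^+$. Hence $\mu$ is not a two-point law. For the same reason, $E=\{x_0\}$ when $\ell\le1$ and $E=\varnothing$ otherwise. Thus $X=X_\nu$, and Theorem \ref{two}(1) identifies $\nu_{\rm s}$.

Suppose that $m\wt m>0$. Then $a_{12}=0$, $F(x_0+i\delta)\sim i\delta/m$, and $\wt F(y_0+i\delta)\sim i\delta/\wt m$. By \eqref{ID} and dominated convergence,
\[
\nu(\{(x_0,y_0)\})=\lim_{\delta\to0^+}(i\delta)^2G_\nu(x_0+i\delta,y_0+i\delta)=\frac{m\wt m}{1-\tau(\{st\ne0\})}.
\]
This gives the equality in \eqref{mass}. In all cases $\nu(X_\nu)\le1-(1-m)(1-\wt m)<1$.

Applying this conclusion to $\mu$ in place of $\nu$, we see that $\supp\mu$ has positive area. For fixed $(x,y)$, the expression \eqref{Delta} is a nonzero polynomial in $P_1,\dots,P_4$, since it contains the monomial $s_1s_3t_1t_2$. It cannot vanish on all of $(\supp\mu)^4$, so $Z=\varnothing$.
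\end{proof}

\begin{lem}\label{split}
If the array is infinitesimal and $\nu_n\Rightarrow\nu$, then $\nu_n=\nu_n'\bb\nu_n''$ with $\nu_n'\Rightarrow\nu^{1/2}$ and $\nu_n''\Rightarrow\nu^{1/2}$.
\end{lem}

\begin{proof}
Let $\chi:\R^2\to\R^2$ be continuous, compactly supported, and equal to the identity near the origin. By the transfer principle and the classical criterion \cite[Theorem VII.2.35]{JS}, the convergence $\nu_n\Rightarrow\nu$ is equivalent to that of
\[
v_n+\sum_k\int\chi\,d\mu_{nk},\qquad\sum_k\operatorname{Var}_{\mu_{nk}}(e\cdot\chi),\qquad\sum_k\int f\,d\mu_{nk}
\]
to certain limits that are linear in the triplet of $\nu$. Here $e\in\{(1,0),(0,1),(1,1)\}$, and $f$ runs through a suitable countable family of nonnegative bounded continuous functions vanishing near the origin.

Each sum of the second or third kind has the form $\sum_kb_{nk}$, with $b_{nk}\ge0$ and $\max_kb_{nk}\to0$. If $J$ is a uniformly random subset of the row, then $\sum_{k\in J}b_{nk}$ has mean $\frac12\sum_kb_{nk}$ and variance $\frac14\sum_kb_{nk}^2\to0$. A diagonal argument therefore yields sets $J_n$ over which all these sums converge to half of their original limits. The same then holds over the complements. Split $v_n$ into two vectors so that the first limit is halved as well. The criterion and the transfer principle, applied to the two half-rows, finish the proof.
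\end{proof}

We can now state the main result.

\begin{thm}\label{main}
\emph{(Bi-free superconvergence)} Suppose that the array is infinitesimal and that the laws \eqref{array} converge weakly to a full law $\nu$.
\begin{enumerate}[$\quad(1)$]
\item Let $K$ be any closed set at a positive distance from $X_\nu$. For large $n$, the laws $\nu_n$ are absolutely continuous on $K$ with uniformly bounded densities, and
\[
\lim_{n\to\infty}\|p_n-p\|_{L^r(K)}=0,\qquad1\le r<\infty .
\]
If $\min(\ell,\wt\ell)>1$, one can take $K=\R^2$.
\item Near each compact subset of $U\times\wt U$, the density $p_n$ is eventually real-analytic, and $p_n\to p$ uniformly with all derivatives.
\item If $\min(\ell,\wt\ell)\ge1$, then $\|\nu_n-\nu\|\to0$. In general, $\limsup\|\nu_n-\nu\|\le2\nu(X_\nu)$, and $\|\nu_n-\nu\|\to0$ if and only if both marginals converge in total variation.
\end{enumerate}
\end{thm}

\begin{proof}
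Apply Theorem \ref{two} to the factorization in Lemma \ref{split}. By Lemma \ref{half}, the limit pair consists of two full laws and is not exceptional, with $X=X_\nu$ and $Z=\varnothing$. By \eqref{mass}, $\nu_{\rm s}=0$ when $\min(\ell,\wt\ell)\ge1$.
\end{proof}

Fullness and the two thresholds cannot be relaxed. Any weakly convergent sequence $\{\nu_n\}$ in $\mathcal{BID}$ comes from an infinitesimal array with identical entries $\nu_n^{1/n}$ in the $n$-th row \cite[Section 3]{HW}. If $\min(\ell,\wt\ell)\le1$, then each of the laws $\nu^{1-1/n}$ charges a line, so (1) fails for $K=\R^2$. If $\min(\ell,\wt\ell)<1$, or if $\nu$ is not full, then $\nu$ itself charges a line. Suitable small translates of $\nu$ then converge weakly but not in total variation.

\section{uniform convergence}

It remains to discuss $r=\infty$. Let $\nu\in\mathcal{BID}$ be full, and put
\[
H(\zeta)=\zeta+R_{\nu^{(1)}}(1/\zeta),\qquad
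I(\zeta)=\frac{a_{11}}{|\zeta|^2}+\int\frac{s^2}{|\zeta-s|^2}\,d\tau(s,t),
\]
so that $\Im H(\zeta)=(1-I(\zeta))\Im\zeta$. As recalled in \cite[Section 2]{BWZ}, $F$ maps $\C^+$ conformally onto $\{\zeta\in\C^+:I(\zeta)<1\}$ with inverse $H$, and both maps extend continuously to the closures.

Let $x\in\R\setminus E$ and $\zeta=F(x)$. If $\zeta\in\C^+$, then $I(\zeta)=1$. If $\zeta$ is real, then $I(\zeta)\le1$ by Fatou's lemma, and dominated convergence in the difference quotient of $H$ gives
\begin{equation}\label{ang}
H(\xi)=x+(1-I(\zeta))(\xi-\zeta)+o(|\xi-\zeta|)
\end{equation}
as $\xi\to\zeta$ non-tangentially. Define
\[
S=\{x\in\R\setminus E:I(F(x))=1\}\supset U,
\]
and define $\wt I$ and $\wt S$ from the second marginal. For a semicircular marginal, $S$ is its closed support.

\begin{thm}\label{unif}
\emph{(Points of uniform convergence)} Let $\nu\in\mathcal{BID}$ be full, let $(x,y)\notin X_\nu$, and let $Q_\varepsilon$ be the open square with center $(x,y)$ and side $2\varepsilon$. The relation
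\begin{equation}\label{loc}
\lim_{\varepsilon\to0^+}\limsup_{n\to\infty}\|p_n-p\|_{L^\infty(Q_\varepsilon)}=0
\end{equation}
holds for every infinitesimal array with limit $\nu$ if and only if $x\in S$ or $y\in\wt S$. In the contrary case, it fails for an array with identical entries in each row.
\end{thm}

\begin{proof}
Suppose that $x\in S$, and factor $\nu_n$ as in Lemma \ref{split}. Let $z_n\to x$ in $\C^+$, and let $w_n\to y$ in a fixed half-plane. We shall show that $G_{\nu_n}(z_n,w_n)$ has a limit depending only on $\nu$, on $(x,y)$, and on that half-plane.

Both subordination functions of the limit pair $(\mu,\mu)$ equal $\omega(z)=(z+F(z))/2$. The map $g_x$ of \eqref{g} is not the identity. Otherwise $h_1$ would be an automorphism of $\C^+$, and $\mu^{(1)}$ would be carried by two points. We use a theorem of Heins (see \cite[Theorem 1.1]{BBH}): if holomorphic self-maps of $\C^+$ converge pointwise to a self-map other than the identity, then their Denjoy-Wolff points converge to that of the limit. Thus $\omega_{nk}(z_n)$ tends to the Denjoy-Wolff point of $g_x$. The case of constant sequences of laws shows that this point is $\omega(x)$. It follows that $F_{\nu_n^{(1)}}(z_n)\to F(x)\ne0$.

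Use Skorokhod's theorem to place the functions $u_{nk}$ of the $n$-th pair on one probability space. They are bounded in $L^2$ by Lemma \ref{size}(2), and they converge almost surely to
\[
u=\frac{F(x)}{\omega(x)-s}-1 .
\]
By Fatou's lemma $u\in L^2$, and the convergence is also weak in $L^2$. In the same way, $\wt u_{nk}\to\wt u$ weakly.

We claim that $\|u\|_2=1$. If $\zeta=F(x)\in\C^+$, then $1+\|u\|_2^2=\Im F(x)/\Im\omega(x)=2$. If $\zeta$ is real, take $z=H(\zeta+i\eta)\in\C^+$ and let $\eta\to0^+$. By \eqref{ang}, $z=x+o(\eta)$, so $\omega(z)=\omega(x)+i\eta/2+o(\eta)$. Now \eqref{A} gives $A_1(z)\to1$. Since $\omega(z)\to\omega(x)$ non-tangentially, dominated convergence gives $A_1(z)\to\|u\|_2^2$. The claim is proved.

Thus $\liminf\|u_{nk}\|_2\ge1$ for both $k$, while $\|u_{n1}\|_2\|u_{n2}\|_2\le1$. Both norms tend to $1$, and so $u_{nk}\to u$ strongly. Therefore $c_1$ and $c_2$ tend to $\int u\wt u\,d\mu$. By Proposition \ref{key}(1) and \eqref{G}, $G_{\nu_n}(z_n,w_n)$ converges as asserted. The argument applies to subsequences, and also to the constant sequence $\nu$. Hence $\Po_{\delta_n}(\nu_n-\nu)(x_n,y_n)\to0$ whenever $(x_n,y_n)\to(x,y)$ and $\delta_n\to0^+$. For fixed $n$, the measures $\Po_\delta(\nu_n-\nu)\,dx\,dy$ converge weakly to $\nu_n-\nu$ as $\delta\to0^+$, and \eqref{loc} follows.

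Conversely, suppose that $x\notin S$ and $y\notin\wt S$. Then $\zeta=F(x)$ and $\wt\zeta=\wt F(y)$ are real and nonzero, and the numbers $b=I(\zeta)$ and $\wt b=\wt I(\wt\zeta)$ are less than $1$. Let $\nu_n$ be the convolution of $\nu$ with the bi-free Poisson law of rate $n^{-2}$ and jump $(\zeta,\wt\zeta)$. Then $\nu_n\in\mathcal{BID}$ and $\nu_n\Rightarrow\nu$. The functions $H$ and $D$ of $\nu_n$ are
\[
H_n(\xi)=H(\xi)+\frac{\zeta\xi}{n^2(\xi-\zeta)},\qquad
D_n(\xi,\wt\xi)=D(\xi,\wt\xi)+\frac{\zeta\wt\zeta}{n^2(\xi-\zeta)(\wt\xi-\wt\zeta)}.
\]
By \eqref{ang},
\[
n\big(H_n(\zeta+\xi/n)-x\big)\to(1-b)\xi+\zeta^2/\xi
\]
locally uniformly on $\C^+$. The limit takes the value $i$ at $\xi=i\eta$, where $\eta>0$ solves $(1-b)\eta^2=\zeta^2+\eta$. Hurwitz's theorem gives
\[
F_{\nu_n^{(1)}}(x+i/n)=\zeta+(i\eta+o(1))/n .
\]
The same holds for the second marginal, with a number $\wt\eta>0$.

Put $\kappa=D(\zeta,\wt\zeta)\in\R$ and $q=\zeta\wt\zeta/(\eta\wt\eta)$. By the Cauchy-Schwarz inequality, the integral defining $\kappa$ converges absolutely, and
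\[
|\kappa|+|q|<(b\wt b)^{1/2}+\big((1-b)(1-\wt b)\big)^{1/2}\le1 .
\]
Dominated convergence in \eqref{ID} now yields
\[
G_{\nu_n}(x+i/n,y\pm i/n)\to\frac1{\zeta\wt\zeta\,(1-\kappa\pm q)}.
\]
Without the Poisson term, the same computation gives the limit $1/(\zeta\wt\zeta(1-\kappa))$ for $G_\nu$, with either sign. So by \eqref{inv},
\begin{equation}\label{bump}
\Po_{1/n}(\nu_n-\nu)(x,y)\to\frac1{\pi^2\eta\wt\eta\,((1-\kappa)^2-q^2)}>0 .
\end{equation}

The region $\{|t-y|\ge\varepsilon\}$ contributes at most $|G_{\nu_n^{(1)}}(x+i/n)|/(\pi^2n\varepsilon^2)=o(1)$ to $\Po_{1/n}\nu_n(x,y)$. The same applies to the region $\{|s-x|\ge\varepsilon\}$, and to $\nu$. For small $\varepsilon$ and large $n$, both laws are absolutely continuous on $Q_\varepsilon$ by Theorem \ref{main}. Hence $\liminf_n\|p_n-p\|_{L^\infty(Q_\varepsilon)}$ is at least the limit in \eqref{bump}, for every $\varepsilon>0$, and \eqref{loc} fails.
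\end{proof}

\begin{example}
Let $\nu$ be a centered bi-free Gaussian law with unit variances and correlation in $(-1,1)$. Then $X_\nu=\varnothing$ and $S=\wt S=[-2,2]$. Every infinitesimal approximation of $\nu$ converges in $L^r(\R^2)$ for all $1\le r<\infty$. Yet at each point with $|x|>2$ and $|y|>2$, some approximation by identically distributed summands violates \eqref{loc}. The uniform convergence theorem of \cite{BWZ} therefore has no literal analogue in the plane.
\end{example}

In that example the obstruction lies outside the support of the limit. It disappears in the original setting of Bercovici and Voiculescu.

\begin{cor}
\emph{(Local central limit theorem)} Let $\mu$ be a full planar law with mean zero and finite second moments, and let $\nu_n$ be the image of $\mu^{\bb n}$ under $v\mapsto v/\sqrt n$. For large $n$, the law $\nu_n$ has a bounded density. These densities converge in $L^r(\R^2)$, $1\le r<\infty$, to that of the centered bi-free Gaussian law with the covariance of $\mu$. If $\mu$ has compact support, they also converge in $L^\infty(\R^2)$.
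\end{cor}

\begin{proof}
Weak convergence follows from the transfer principle and the classical central limit theorem. The limit is full because its covariance matrix is invertible, and $\ell=\wt\ell=\infty$. So Theorem \ref{main}(1) applies with $K=\R^2$.

If $\mu$ has compact support, then by \cite{BV95} the supports of the marginals of $\nu_n$ eventually lie in any prescribed neighborhoods of the intervals $S$ and $\wt S$. Given $\varepsilon>0$, Theorem \ref{unif} covers the compact rectangle $S\times\wt S$ by finitely many open squares, on each of which $\limsup\|p_n-p\|_\infty<\varepsilon$. Their union carries $\nu$, and it carries $\nu_n$ for large $n$.
\end{proof}

\end{document}
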